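\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\MM{\mathbb M}
\def\pt{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A Bishop--Gromov theorem for Cheeger sets]{A Bishop--Gromov theorem for Cheeger sets and sharp bounds for exterior Steklov and Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a complete Riemannian manifold with $\Ric\geq (n-1)K$, $K\in\R$. First we prove that the parallel sets of a Cheeger set in $M$ grow no faster than those of the model ball with the same Cheeger constant. This monotonicity formula contains the Bishop--Gromov inequality, the L\'evy--Gromov inequality and Brendle's isoperimetric inequality as limiting cases. It is proved by the maximum principle along a nonlinear diffusion. Second we deduce sharp upper bounds, with rigidity, for the first Steklov eigenvalue and the lowest attractive Robin eigenvalue outside an obstacle in $M$. The bounds depend on the obstacle only through its Cheeger constant, and no condition on the curvature or the topology of its boundary is needed.
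\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Upper bounds for capacities and eigenvalues are often obtained from test functions of the distance to the boundary; see e.g. \cite{PS51,PW61,KL20}. For an exterior domain this method requires control of the volume of the parallel sets of the obstacle. The Alexandrov--Fenchel inequalities give such control for convex bodies in $\R^n$. For a general obstacle it is lost, since thin hairs enlarge the parallel sets and hardly change the volume or the boundary area. In this paper we show that every obstacle contains a subset whose parallel sets obey a sharp comparison theorem, under nothing more than a lower bound on the Ricci curvature of the ambient space.

We begin with the setting. Throughout, $M$ is a complete connected Riemannian manifold without boundary, of dimension $n\geq 2$, with
\begin{equation*}
\Ric\geq (n-1)K,\qquad K\in\R.
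\end{equation*}
An \emph{obstacle} is the interior $\Omega$ of a compact region with non-empty smooth boundary, and $U=M\setminus\overline\Omega$ is its exterior. Neither set has to be connected. The first exterior Steklov eigenvalue, and the lowest Robin eigenvalue with attractive parameter $\beta>0$, are
\begin{equation*}
\xi_1(U)=\inf_\varphi\frac{\int_U|\nabla\varphi|^2}{\int_{\pt U}\varphi^2},\qquad
\lambda_1^\beta(U)=\inf_\varphi\frac{\int_U|\nabla\varphi|^2-\beta\int_{\pt U}\varphi^2}{\int_U\varphi^2},
\end{equation*}
where $\varphi$ runs over the compactly supported Lipschitz functions on $\overline U$. See \cite{AH14,BGGLP} for the Euclidean theory.

For $M=\R^n$, $n\geq3$, Payne \cite{Pay56} conjectured the bound
\begin{equation}\label{eq-Payne}
\xi_1(U)\leq\frac{(n-2)|\pt\Omega|}{n|\Omega|},
\end{equation}
together with a companion for the second eigenvalue. Xiong \cite{Xio23} proved \eqref{eq-Payne} for convex obstacles. Neither the volume nor the boundary area alone can bound $\xi_1$ \cite{BGGLP}. Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{KL20} asked under which constraints the ball maximizes $\lambda_1^\beta$ in higher dimensions, and found one for convex obstacles in terms of the mean curvature. The hyperbolic plane was studied in \cite{CKL26}.

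To state our results we need some notation. Let $\MM_K$ be the simply connected $n$-dimensional space form of curvature $K$, and let $D\in(0,\infty]$ be its diameter. For $0<R<D$ let $B_R\subset\MM_K$ be a geodesic ball of radius $R$, and put
\begin{equation*}
U_R=\MM_K\setminus\overline{B_R},\qquad h_K(R)=\frac{|\pt B_R|}{|B_R|}.
\end{equation*}
Denote the perimeter by $P$. The Cheeger constant of a bounded set $\Omega\subset M$ is
\begin{equation*}
h(\Omega)=\inf\{P(F)/|F|:\ F\subset\Omega,\ |F|>0\},
\end{equation*}
and a minimizer is called a \emph{Cheeger set} of $\Omega$. More generally, for a bounded set $E$ of finite perimeter and positive volume we write $E\in\mathcal C(h)$ if
\begin{equation}\label{eq-C}
P(E)\leq P(F)+h|E\setminus F|\quad\text{for all measurable }F\subset E.
\end{equation}
Every Cheeger set of $\Omega$ belongs to $\mathcal C(h(\Omega))$. The parallel sets of $E$ are
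\begin{equation*}
E_0=E,\qquad E_t=\{x\in M:\ |B(x,t)\cap E|>0\},\quad t>0.
\end{equation*}
Thus $E_t=\{d<t\}$ for $t>0$, where $d$ is the distance to the support of the measure $\mathbf 1_E\,dx$.

Our main result is the following comparison theorem.
\begin{thm}\label{thm1}
Let $0<R<D$ and $E\in\mathcal C(h_K(R))$. Then $E_t\in\mathcal C(h_K(R+t))$ for $0<t<D-R$, and
\begin{equation}\label{eq-mono}
t\longmapsto\frac{|E_t|}{|B_{R+t}|}\quad\text{is non-increasing on }[0,D-R).
\end{equation}
If $K>0$, then moreover $d\leq D-R$ on $M$ and $|M\setminus E_{D-R}|=0$.
\end{thm}
For example, if $\Ric\geq0$, then a Cheeger set $E$ of any bounded set $\Omega$ satisfies
\begin{equation*}
|E_t|\leq\Big(1+\frac{h(\Omega)}{n}t\Big)^n|E|,\qquad t>0.
\end{equation*}
\begin{rem}\label{rem-classical}
Three classical results are limiting cases of \eqref{eq-mono}. Letting $E$ shrink to a point gives the Bishop--Gromov inequality. Letting $t\to D-R$ gives the L\'evy--Gromov inequality \cite{Gro99} for $K>0$, and Brendle's isoperimetric inequality \cite{Bre23} for $K=0$. See Section~\ref{sec5.2}. Our proof uses neither the regularity theory of minimizing hypersurfaces, as in \cite{Gro99}, nor a needle decomposition, as in \cite{Kla17,CM17}.
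\end{rem}
\begin{rem}
The closest earlier estimate that we know is the Heintze--Karcher inequality \cite{HK78}, applied to a minimizer of a Cheeger quotient as in \cite{Bus82,Ben13}. It uses only that the boundary has mean curvature at most $h$. So it compares with the model ball of \emph{mean curvature} $h$, whose radius for $K=0$ is $(n-1)/h$ instead of $n/h$, and it is not sharp for balls. Theorem~\ref{thm1} is an equality for every ball in every space form.
\end{rem}

Second, we apply Theorem~\ref{thm1} to the exterior eigenvalues. Put
\begin{equation*}
\lambda_*=\tfrac14(n-1)^2\max\{-K,0\}.
\end{equation*}
\begin{thm}\label{thm2}
Let $\Omega\subset M$ be an obstacle. If $K<0$, assume $h(\Omega)>(n-1)\sqrt{-K}$. Define $R\in(0,D)$ by $h_K(R)=h(\Omega)$. Then
\begin{equation}\label{eq-main}
\xi_1(U)\leq\xi_1(U_R),\qquad \lambda_1^\beta(U)\leq\lambda_1^\beta(U_R)\quad\text{for all }\beta>0.
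\end{equation}
If $\xi_1(U)=\xi_1(U_R)>0$, or if $\lambda_1^\beta(U)=\lambda_1^\beta(U_R)<\lambda_*$ for some $\beta$, then $M$ is isometric to $\MM_K$ and $\Omega$ is a ball of radius $R$.
\end{thm}
\begin{rem}
The condition imposed for $K<0$ says that a model ball with the required Cheeger constant exists. It holds for every obstacle in hyperbolic space.
\end{rem}
\begin{corr}\label{corr1}
Theorem~\ref{thm2} remains true, under the same hypotheses, if $R$ is defined by $h_K(R)=|\pt\Omega|/|\Omega|$. In particular, in every space form $\MM_K$ the ball maximizes $\lambda_1^\beta(U)$ among all obstacles with the same ratio of boundary area to volume. If $\Ric\geq0$ and $n\geq3$, then
\begin{equation}\label{eq-Buser}
\xi_1(U)\leq\frac{n-2}{n}\,h(\Omega)\leq\frac{(n-2)|\pt\Omega|}{n|\Omega|},
\end{equation}
and the first inequality is strict unless $\Omega$ is a ball in $\R^n$.
\end{corr}
Thus the bound \eqref{eq-Payne} holds on every complete manifold of non-negative Ricci curvature. We do not treat the second eigenvalue here. No bound of this kind holds for it under a Ricci condition alone; see Remark~\ref{rem-cone}. Further consequences, for the capacity and the total mean curvature, are given in Section~\ref{sec5.3}.

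Let us describe the proof of Theorem~\ref{thm1}. Condition \eqref{eq-C} means, roughly, that the outer normal of $E$ extends to a vector field of length at most one and divergence at most $h$. We construct a smooth substitute for this field as a function of a gradient $\nabla w$. Then we let $w$ evolve by a viscous Hamilton--Jacobi equation which moves steep level sets with unit speed. The key point is the choice of the speed of the other level sets. It is made so that the Bochner formula preserves the sharp bound on the divergence (Lemma~\ref{lem-Bochner}). For $K>0$ the resulting Hamiltonian need not be convex, but a weaker inequality is enough (Proposition~\ref{prop-psi}).

Several ideas come from earlier work. Passing to an extremal subset is the first step in Petridis' proof of Pl\"unnecke's inequality \cite{Pet12}. Our initial data are a smooth version of the penalization in \cite{BGT87}. Preserving a bound on a divergence along a flow is in the spirit of Li and Yau \cite{LY86}, and for $K=0$ the computation in Lemma~\ref{lem-Bochner} is a relative of Weinberger's $P$-function \cite{Wei71}.

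The paper is organized as follows. Section~\ref{sec2} collects facts on the model spaces and on Cheeger sets. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, and Theorem~\ref{thm2} and Corollary~\ref{corr1} in Section~\ref{sec4}. The last section contains the proof of Proposition~\ref{prop-psi} and some related results.

\section{Preliminaries}\label{sec2}

Write $m=n-1$. Let $\sn$ be the solution of $\sn''+K\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. On $(0,D)$ set
\begin{equation*}
a=\sn^m,\qquad v(r)=\int_0^ra,\qquad H_K=\frac{a'}{a},\qquad g=\frac va=\frac1{h_K}.
\end{equation*}
Then $|B_r|$ is a constant multiple of $v(r)$, and
\begin{equation}\label{eq-model}
g'+H_Kg=1,\qquad H_K'=-\frac{H_K^2}{m}-mK=-\frac{m}{\sn^2}.
\end{equation}
As $H_K$ decreases, $a(r)=\int_0^rH_Ka>H_K(r)v(r)$. Hence
\begin{equation}\label{eq-Hh}
H_K<h_K,\qquad g'>0.
\end{equation}
So $h_K$ decreases from $\infty$ to $m\sqrt{\max\{-K,0\}}$. On $B_R$ the radial field $g(r)\nabla r$ has divergence one and length at most $g(R)$, which shows that $h(B_R)=h_K(R)$.

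The speed of our flow will be given by the function
\begin{equation}\label{eq-psi}
\psi=\sn^2\,\frac{g'}{g},\qquad\text{for which}\qquad\frac{\psi'}{\psi}=\frac{2H_K}{m}+\frac{g''}{g'}-\frac{g'}{g}.
\end{equation}
Both $g$ and $\psi$ extend to smooth odd functions on $(-D,D)$, with $g=r/n+O(r^3)$ and $\psi=r+O(r^3)$. The following fact is proved in Section~\ref{sec5.1}.
\begin{prop}\label{prop-psi}
The functions $\alpha_1=\psi'/g'$ and $\alpha_2=\psi/(mg)$ are continuous on $[0,D)$, and $\alpha_1+\alpha_2>0$ there. If $K\leq0$, then also $\psi'>0$.
\end{prop}

We use the standard properties of $BV$ functions: compactness, lower semicontinuity, the coarea formula, and smooth approximation with convergence of the total variation (see \cite{MPPP07}). Together with the local isoperimetric inequality they show the following. A bounded set $\Omega$ of finite perimeter with $|\Omega|>0$ and $|M\setminus\Omega|>0$ has a Cheeger set, and $0<h(\Omega)<\infty$. If $\Omega$ is an obstacle and $u\geq0$ is Lipschitz, the coarea formula for $u\mathbf 1_\Omega$ gives
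\begin{equation}\label{eq-Cheeger}
h(\Omega)\int_\Omega u\leq\int_\Omega|\nabla u|+\int_{\pt\Omega}u.
\end{equation}
We also recall that $|\nabla d|=1$ a.e. on $\{d>0\}$. In particular $|\{d=t\}|=0$ for $t>0$.

Next we recall the eigenvalue problems outside a model ball.
\begin{exam}
For $K\leq0$ the essential spectrum of the Robin Laplacian on $U_R$ is $[\lambda_*,\infty)$, and $\xi_1(U_R)=(a(R)\int_R^\infty a^{-1})^{-1}$. This equals $(n-2)/R$ when $K=0$. For $K>0$ the spectrum is discrete, and constant test functions give $\lambda_1^\beta(U_R)<0$ and $\xi_1(U_R)=0$.

We call $(\lambda,\beta)$ a \emph{ground pair} of $U_R$ if either $\lambda=\lambda_1^\beta(U_R)<\lambda_*$, or $\lambda=0$ and $\beta=\xi_1(U_R)>0$. In both cases there is a positive radial eigenfunction $f$, with
\begin{equation}\label{eq-f}
f''+H_Kf'+\lambda f=0,\qquad f(R)=1,\qquad f'(R)=-\beta.
\end{equation}
It is smooth up to $r=D$ if $K>0$, and tends to zero at infinity if $K\leq0$. Moreover $(f'^2+|\lambda|f^2)a$ is integrable, and
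\begin{equation}\label{eq-energy}
\int_r^D(f'^2-\lambda f^2)a=-a(r)f(r)f'(r),\qquad R\leq r<D.
\end{equation}
By the definition of a ground pair,
\begin{equation}\label{eq-nonneg}
\int_R^D(u'^2-\lambda u^2)a\geq\beta a(R)u(R)^2\quad\text{for every radial }u\in H^1(U_R).
\end{equation}
\end{exam}
\begin{lem}\label{lem-ground}
Let $(\lambda,\beta)$ be a ground pair of $U_R$. Then:
\begin{enumerate}
\item $f'<0$ and $f'^2-\lambda f^2>0$ on $[R,D)$;
\item $\beta^2+\lambda<\beta h_K(R)$;
\item for $R<R'<D$ we have $\lambda_1^\beta(U_{R'})<\lambda$ if $\lambda=\lambda_1^\beta(U_R)<\lambda_*$, and $\xi_1(U_{R'})<\beta$ if $\lambda=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\lambda\leq0$ this follows from \eqref{eq-energy}. Let $\lambda=\gamma^2$ with $\gamma>0$. Then $K<0$ and $H_K>m\sqrt{-K}>2\gamma$. Insert $f'^2\geq-\gamma(f^2)'-\gamma^2f^2$ in \eqref{eq-energy} and integrate by parts to get
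\begin{equation*}
-aff'(r)\geq\gamma af^2(r)+\gamma\int_r^\infty(H_K-2\gamma)f^2a>\gamma af^2(r).
\end{equation*}

(2) Put $h=h_K(R)$. By (1), $\beta^2>\lambda$, which settles the case $2\beta\leq h$. Let $2\beta>h$. By \eqref{eq-Hh}, $a(R+t)<a(R)e^{ht}$ for $t>0$. So \eqref{eq-nonneg} with $u=e^{-\beta(r-R)}$ gives $\beta<(\beta^2-\lambda)/(2\beta-h)$, which is the claim.

(3) Use $f(R+t)$ as a test function at distance $t$ from $B_{R'}$. Since $H_K$ decreases, $a(R'+t)/a(R')<a(R+t)/a(R)$ for $t>0$. The claim follows from (1) and \eqref{eq-energy}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

It suffices to prove the first two assertions with $R$ replaced by any smaller radius, and then to pass to the limit. For these assertions we therefore assume
\begin{equation}\label{eq-strict}
E\in\mathcal C(h),\qquad g(R)\,h<1.
\end{equation}
Fix $T\in(0,D-R)$. The constants $C_0,C_1,C_2$ below depend only on $n,K,R,T$.

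\subsection{A Bochner-type inequality}

The function
\begin{equation*}
\chi(r)=r\exp\int_0^r\Big(\frac1{\psi(\sigma)}-\frac1\sigma\Big)d\sigma
\end{equation*}
is smooth and odd on $(-D,D)$, with $\chi'>0$ and $\chi'/\chi=1/\psi$. For $0\leq t\leq T$ and $s\in\R$ define $r=r(t,s)$ by
\begin{equation*}
\chi(r)=\chi(R+t)\frac{s}{\sqrt{1+s^2}}.
\end{equation*}
Then $r$ is smooth, odd in $s$, and $\pt_sr>0$. For $s\geq0$ we have
\begin{equation*}
0\leq r<R+t,\qquad R+t-r=O\big((1+s^2)^{-1}\big),\qquad\pt_tr=\frac{\psi(r)}{\psi(R+t)}.
\end{equation*}
Set
\begin{equation*}
\mathcal H(t,s)=\int_0^s\pt_tr(t,\sigma)\,d\sigma,\qquad\Phi(s)=\int_0^sg(r(0,\sigma))\,d\sigma.
\end{equation*}
The decay of $R+t-r$ gives, for $s\geq0$,
\begin{equation}\label{eq-asym}
\begin{gathered}
|\mathcal H(t,s)-s|\leq C_0,\qquad 0\leq g(R)s-\Phi(s)\leq C_0,\\
0\leq s-h_K(R+t)\,s\,g(r)\leq C_0.
\end{gathered}
\end{equation}
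For a tangent vector $p$, with $r=r(t,|p|)$, define
\begin{equation*}
Z(t,p)=g(r)\frac p{|p|},\qquad Y(t,p)=\frac{\psi(r)}{\psi(R+t)}\frac p{|p|}.
\end{equation*}
By oddness these maps are smooth, also at $p=0$. The field $Y$ is the $p$-gradient of $\mathcal H(t,|p|)$, and $|Z|\leq g(R+t)$. The matrix $A=\pt_pZ$ is symmetric and positive definite, since its eigenvalues are $g'(r)\pt_sr$ and $g(r)/|p|$.

Given a smooth function $w$, we evaluate $Z$, $Y$, $A$ and $\dot Z=(\pt_tZ)(t,p)$ at $p=\nabla w$, and put
\begin{equation*}
Q=\dv Z=\tr(A\nabla^2w),\qquad\mathcal B=\dv\dot Z-\tr(\nabla Y\circ\nabla Z)-\Ric(Y,Z).
\end{equation*}
\begin{lem}\label{lem-Bochner}
Let $w$ be a smooth function on a Riemannian $n$-manifold and $t\in[0,T]$. At a point where $\Ric\geq mK-\kappa$ with $\kappa\geq0$, we have
\begin{equation*}
\mathcal B\leq C_1(|Q-1|+\kappa)+C_2(Q-1)^2.
\end{equation*}
If $K\leq0$, we may take $C_2=0$.
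\end{lem}
\begin{proof}
Both sides are continuous functions of $\nabla w$ and $\nabla^2w$ at the point, so we may assume $s=|\nabla w|>0$. Take an orthonormal frame with $e_1=\theta=\nabla w/s$, and write
\begin{equation*}
\mathrm{II}_{ij}=w_{ij}/s,\qquad k_i=w_{1i}/s\quad(i,j\geq2),\qquad H=\tr\mathrm{II}.
\end{equation*}
Regard $r=r(t,|\nabla w|)$ as a function on the manifold, and let $r_1=\langle\nabla r,\theta\rangle$. Its other derivatives are $s(\pt_sr)k_i$. For any function $u$ of one variable,
\begin{equation*}
\nabla_1(u(r)\theta)=u'r_1\theta+u\sum_jk_je_j,\qquad\nabla_i(u(r)\theta)=u's(\pt_sr)k_i\theta+u\sum_j\mathrm{II}_{ij}e_j.
\end{equation*}
We have $Z=g\theta$, $\psi(R+t)Y=\psi\theta$ and $\psi(R+t)\dot Z=\psi g'\theta$, where $g$ and $\psi$ are evaluated at $r$. Therefore $Q=g'r_1+gH$ and
\begin{align*}
\psi(R+t)\mathcal B={}&(\psi g')'r_1+\psi g'H-\psi'g'r_1^2-(\psi g)'s(\pt_sr)|k|^2\\
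&-\psi g\big(|\mathrm{II}|^2+\Ric(\theta,\theta)\big).
\end{align*}
By Proposition~\ref{prop-psi}, $(\psi g)'=gg'(\alpha_1+m\alpha_2)>0$. Since also $|\mathrm{II}|^2\geq H^2/m$,
\begin{equation}\label{eq-B1}
\psi(R+t)\mathcal B\leq(\psi g')'r_1-\psi'g'r_1^2+\psi g'H-\psi g\Big(\frac{H^2}m+mK\Big)+\psi g\kappa.
\end{equation}
We expand the right-hand side around the model values $r_1=1$ and $H=H_K(r)$. Put
\begin{equation*}
X_1=g'(r_1-1),\qquad X_2=g(H-H_K),\qquad\text{so that}\quad X_1+X_2=Q-1.
\end{equation*}
Apart from $\psi g\kappa$, the constant term is $\psi(g''+g'H_K+gH_K')$, which vanishes by \eqref{eq-model}. The linear terms are
\begin{equation*}
\Big(\psi\frac{g''}{g'}-\psi'\Big)X_1+\psi\Big(\frac{g'}g-\frac{2H_K}m\Big)X_2.
\end{equation*}
By \eqref{eq-psi} the two coefficients coincide; this is the reason for the choice of $\psi$. Their common value $b(r)$ is continuous on $[0,D)$. The quadratic terms are $-\alpha_1X_1^2-\alpha_2X_2^2$, and
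\begin{equation*}
(\alpha_1+\alpha_2)(\alpha_1X_1^2+\alpha_2X_2^2)=\alpha_1\alpha_2(X_1+X_2)^2+(\alpha_1X_1-\alpha_2X_2)^2.
\end{equation*}
As $\alpha_1+\alpha_2>0$, inequality \eqref{eq-B1} yields
\begin{equation*}
\psi(R+t)\mathcal B\leq b\,(Q-1)-\frac{\alpha_1\alpha_2}{\alpha_1+\alpha_2}(Q-1)^2+\psi g\kappa.
\end{equation*}
All coefficients are bounded for $r\in[0,R+T]$, and $\alpha_1\alpha_2>0$ if $K\leq0$.
\end{proof}

We shall use twice the identity
\begin{equation}\label{eq-div}
\dv(\nabla_XZ)=\langle X,\nabla\dv Z\rangle+\tr(\nabla X\circ\nabla Z)+\Ric(X,Z),
\end{equation}
valid for any vector field $X$. For $X=\nabla w$ we have $\nabla_XZ=\frac12A\nabla|\nabla w|^2$, and the trace term is non-negative. Since $Z$ is bounded, on a closed manifold it follows that
\begin{equation}\label{eq-Bernstein}
\langle\nabla w,\nabla Q\rangle\leq C|\nabla w|\quad\text{at a maximum point of }|\nabla w|,
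\end{equation}
with $C$ independent of $w$.

\subsection{Reduction to a closed manifold}

We construct a closed manifold $N$ containing an isometric copy of a neighbourhood of $\overline{E_T}$, and a smooth function $\kappa\geq0$ on $[0,T]\times N$, such that
\begin{equation}\label{eq-kappa}
\Ric_N\geq mK-\kappa,\qquad\kappa=0\text{ on }E_T,\qquad\pt_t\kappa+\langle Y,\nabla\kappa\rangle\geq2C_1\kappa,
\end{equation}
where the last inequality holds for every value of $p$. Fix a smooth non-decreasing function $\eta$ which vanishes exactly on $(-\infty,0]$ and equals one on $[1,\infty)$.

If $M$ is compact, which is the case when $K>0$, take $N=M$ and $\kappa=0$.

Otherwise $K\leq0$, so $\psi$ increases and $|Y|\leq1$. Let $G=\{d<3T+3\}$. By doubling a compact smooth domain around $\overline G$ and extending the metric, we embed $G$ isometrically in a closed connected manifold $N$. The distance in $N$ to the support of $E$, still denoted by $d$, is unchanged on $G$ and is at least $3T+3$ elsewhere. Choose $\Lambda\geq0$ with $\Ric_N\geq mK-\Lambda$, and a smooth function $\varrho$ on $N$ with $|\varrho-d|\leq1$ and $|\nabla\varrho|\leq2$. Then
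\begin{equation*}
\kappa=\Lambda e^{2C_1t}\eta(\varrho+2t-3T-1)
\end{equation*}
vanishes on $E_T$, is at least $\Lambda$ outside $G$, and satisfies \eqref{eq-kappa}.

Until the last paragraph of this section we work on $N$. The letter $C$ denotes constants independent of the index $j$ introduced next.

\subsection{The initial data}

\begin{lem}\label{lem-initial}
There are numbers $\eps_j\to0+$ and smooth functions $w_j$ on $N$ with
\begin{equation*}
0\leq w_j\leq1/\eps_j,\qquad\dv Z(0,\nabla w_j)<1,\qquad1-\eps_jw_j\to\mathbf 1_E\text{ in }L^1(N).
\end{equation*}
\end{lem}
\begin{proof}
Take any $\eps_j\to0+$ and smooth $\phi_j:N\to[0,1]$ with $\phi_j\to\mathbf 1_E$ in $L^1$ and $\int|\nabla\phi_j|\to P(E)$. Put $z_j=(1-\phi_j)/\eps_j$. For $\tau\in[0,1]$ consider
\begin{equation}\label{eq-elliptic}
\dv Z(0,\nabla w)=1-e^{\tau z_j-w}.
\end{equation}
The maximum principle gives $0\leq w\leq1/\eps_j$. At a maximum point of $|\nabla w|$, \eqref{eq-Bernstein} reads
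\begin{equation*}
e^{\tau z_j-w}\big(|\nabla w|^2-\tau\langle\nabla z_j,\nabla w\rangle\big)\leq C|\nabla w|,
\end{equation*}
so $|\nabla w|\leq\max|\nabla z_j|+Ce^{1/\eps_j}$. Thus for fixed $j$ the equation is uniformly elliptic. The H\"older gradient estimate and Schauder theory \cite[Chapters 6 and 13]{GT01} bound all derivatives of $w$. The linearized operator $u\mapsto\dv(A\nabla u)-e^{\tau z_j-w}u$ is invertible, and $w=0$ solves \eqref{eq-elliptic} for $\tau=0$. The continuity method gives a smooth solution $w_j$ for $\tau=1$.

It remains to prove the convergence of $\rho_j=1-\eps_jw_j\in[0,1]$. The function $w_j$ is a critical point, hence a minimizer, of the convex functional
\begin{equation*}
\int_N\big(\Phi(|\nabla w|)+w+e^{z_j-w}\big).
\end{equation*}
Compare it with $z_j$, multiply by $\eps_j$ and use \eqref{eq-asym}:
\begin{equation*}
\int_N\big(g(R)|\nabla\rho_j|-\rho_j+\eps_je^{(\rho_j-\phi_j)/\eps_j}\big)\leq\int_N\big(g(R)|\nabla\phi_j|-\phi_j\big)+C\eps_j.
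\end{equation*}
Hence $\rho_j$ is bounded in $BV$, and $\int(\rho_j-\phi_j)_+^2\leq C\eps_j$. Any $L^1$ limit point $\rho$ therefore satisfies $0\leq\rho\leq\mathbf 1_E$ and
\begin{equation*}
g(R)|D\rho|(N)-\int\rho\leq g(R)P(E)-|E|.
\end{equation*}
Let $\delta=\int(\mathbf 1_E-\rho)$. By the coarea formula and \eqref{eq-C}, $|D\rho|(N)\geq P(E)-h\delta$. So $(1-g(R)h)\delta\leq0$, and \eqref{eq-strict} gives $\delta=0$.
\end{proof}

\subsection{The flow}

Fix $j$, write $\eps=\eps_j$, and consider
\begin{equation}\label{eq-flow}
\pt_tw=Q-\kappa-\mathcal H(t,|\nabla w|),\qquad w(0,\cdot)=w_j.
\end{equation}
\begin{lem}\label{lem-flow}
Problem \eqref{eq-flow} has a smooth solution on $[0,T]\times N$. It satisfies $-C\leq w\leq1/\eps$ and
\begin{equation}\label{eq-key}
Q\leq1+\kappa.
\end{equation}
\end{lem}
\begin{proof}
Since $\mathcal H(t,0)=0$, the maximum principle gives $-T\max\kappa\leq w\leq1/\eps$. At a spatial maximum of $|\nabla w|$ the gradient of $\mathcal H(t,|\nabla w|)$ vanishes, so \eqref{eq-Bernstein} gives $\pt_t|\nabla w|^2\leq C|\nabla w|$ there. Hence $|\nabla w|$ stays bounded and the equation is uniformly parabolic. The H\"older gradient estimate and Schauder theory \cite[Chapters IV and XII]{Lie96} extend the short-time solution smoothly to $[0,T]$.

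Put $q=Q-1-\kappa$, so that $\pt_tw=q+1-\mathcal H$. The gradient of $\mathcal H(t,|\nabla w|)$ is $(\nabla^2w)Y$, and $A(\nabla^2w)Y=\nabla_YZ$. By \eqref{eq-div},
\begin{equation*}
\pt_tQ=\dv\dot Z+\dv(A\nabla q)-\dv(\nabla_YZ)=\dv(A\nabla q)-\langle Y,\nabla Q\rangle+\mathcal B.
\end{equation*}
Therefore
\begin{equation*}
\pt_tq+\langle Y,\nabla q\rangle-\dv(A\nabla q)=\mathcal B-\pt_t\kappa-\langle Y,\nabla\kappa\rangle.
\end{equation*}
By Lemma~\ref{lem-Bochner} and \eqref{eq-kappa}, the right-hand side is at most $C_1|q|$ if $K\leq0$. If $K>0$, then $\kappa=0$, and it is at most $(C_1+C_2\max|q|)|q|$. In both cases $q$ satisfies a linear parabolic inequality. As $q<0$ at $t=0$, the maximum principle gives $q\leq0$.
\end{proof}

\subsection{Passage to the limit}

Let $\rho=\rho_j(t,x)=1-\eps w(t,x)$. Then
\begin{equation*}
0\leq\rho\leq1+C\eps,\qquad\pt_t\rho=\eps\mathcal H-\eps(Q-\kappa).
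\end{equation*}
Write $h_t=h_K(R+t)$, so that $h_t|Z|\leq1$. From \eqref{eq-asym},
\begin{equation}\label{eq-flux}
\big|\eps\mathcal H-|\nabla\rho|\big|\leq C_0\eps,\qquad|\nabla\rho|\leq-h_t\langle\nabla\rho,Z\rangle+C_0\eps.
\end{equation}
Let $\omega\geq0$ be a Lipschitz function on $[0,T]\times N$, independent of $j$. Integrating by parts, we get for a.e. $t$
\begin{equation*}
\frac d{dt}\int\omega\rho\leq\int\rho\,\pt_t\omega+h_t\int\rho\dv(\omega Z)+\eps\int\langle\nabla\omega,Z\rangle+C\eps.
\end{equation*}
By \eqref{eq-key} and $\rho\geq0$ it follows that
\begin{equation}\label{eq-mass}
\frac d{dt}\int\omega\rho\leq\int\rho\,(\pt_t\omega+|\nabla\omega|)+h_t\int\omega\rho\,(1+\kappa)+C\eps.
\end{equation}

We claim that
\begin{equation}\label{eq-limit}
\rho_j(t,\cdot)\to\mathbf 1_{E_t}\quad\text{in }L^1(N),\qquad0\leq t\leq T.
\end{equation}
For $t=0$ this is Lemma~\ref{lem-initial}, so let $t>0$. First take $\omega=\eta(d-t)$. Then $\pt_t\omega+|\nabla\omega|\leq0$, and $\omega(0,\cdot)=0$ a.e. on $E$. By \eqref{eq-mass} and Gronwall's lemma, $\int\omega\rho_j\to0$ at every time. So $\rho_j(t,\cdot)\to0$ in $L^1(\{d>t\})$.

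Second, \eqref{eq-key} and \eqref{eq-flux} give $\pt_t\rho\geq|\nabla\rho|-(C_0+1)\eps$. Integrating along paths of speed at most one, we find
\begin{equation*}
\rho_j(t,y)\geq\sup_{B(y,t)}\rho_j(0,\cdot)-C\eps_j.
\end{equation*}
If $y\in E_t$, then $|B(y,t)\cap E|>0$, so the right-hand side tends to one. Since $\rho_j\leq1+C\eps_j$ and $|\{d=t\}|=0$, the claim follows.

Now take $\omega=1$ in \eqref{eq-mass}, integrate in time and let $j\to\infty$. As $\kappa=0$ on $E_T$, the function $V(t)=|E_t|$ satisfies
\begin{equation*}
0\leq V(t_2)-V(t_1)\leq\int_{t_1}^{t_2}h_tV(t)\,dt,\qquad0\leq t_1\leq t_2\leq T.
\end{equation*}
Thus $V$ is Lipschitz on $[0,T]$ and
\begin{equation}\label{eq-V}
V'(t)\leq h_K(R+t)V(t)\quad\text{for a.e. }t.
\end{equation}
Since $h_K=v'/v$, this proves \eqref{eq-mono}.

Next fix $t\in(0,T]$ and a smooth function $\phi:N\to[0,1]$. Multiply \eqref{eq-key} by $h_t(\rho-\phi)_+$, integrate by parts and use \eqref{eq-flux}:
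\begin{equation*}
\int_{\{\rho>\phi\}}(|\nabla\rho|-|\nabla\phi|)\leq h_t\int(\rho-\phi)_+(1+\kappa)+C\eps.
\end{equation*}
The left-hand side equals $\int|\nabla\max\{\rho,\phi\}|-\int|\nabla\phi|$. Given $F\subset E_t$ of finite perimeter, let first $j\to\infty$, and then $\phi\to\mathbf 1_F$ with $\int|\nabla\phi|\to P(F)$. By \eqref{eq-limit} and lower semicontinuity,
\begin{equation*}
P(E_t)\leq P(F)+h_t|E_t\setminus F|.
\end{equation*}
So $E_t\in\mathcal C(h_K(R+t))$. As $T$ was arbitrary, the first two assertions are proved. We note that \eqref{eq-V} also survives the limit in $R$ made at the start of this section.

Finally let $K>0$. Then $P(E_t)\leq h_K(R+t)|M|\to0$ as $t\to D-R$. So the non-empty open set $E_{D-R}$ has zero perimeter. Since $M$ is connected, this set has full measure, and $d\leq D-R$ everywhere by continuity. The proof of Theorem~\ref{thm1} is complete.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

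Let $E$ be a Cheeger set of $\Omega$, and write $h=h(\Omega)=h_K(R)$. By \eqref{eq-V} and \eqref{eq-mono}, $V(t)=|E_t|$ is locally Lipschitz on $[0,D-R)$ and
\begin{equation}\label{eq-area}
V'(t)\leq h|E|\,\frac{a(R+t)}{a(R)}\quad\text{for a.e. }t.
\end{equation}
In particular $\{d=0\}$ and $E$ differ by a null set.

Let $(\lambda,\beta)$ be a ground pair of $U_R$, with eigenfunction $f$. Put
\begin{equation*}
\varphi=f(R+d),\qquad\mathcal Q(u)=\int_U(|\nabla u|^2-\lambda u^2)-\beta\int_{\pt U}u^2.
\end{equation*}
By \eqref{eq-area}, $|\nabla\varphi|^2$ and $\lambda\varphi^2$ are integrable. If $M$ is not compact, the functions $(\varphi-\delta)_+$ have compact support and converge to $\varphi$ in each term of $\mathcal Q$ as $\delta\to0+$. So $\varphi$ may be used as a test function. By Lemma~\ref{lem-ground}(1), \eqref{eq-area} and \eqref{eq-energy},
\begin{equation}\label{eq-outer}
\int_{M\setminus E}(|\nabla\varphi|^2-\lambda\varphi^2)=\int_0^{D-R}(f'^2-\lambda f^2)(R+t)\,V'(t)\,dt\leq\beta h|E|.
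\end{equation}
The boundary term lives on $\pt\Omega$ and not on $\pt E$. To estimate it we apply \eqref{eq-Cheeger} to $\varphi^2$, which equals one on $E$:
\begin{equation*}
\int_{\pt U}\varphi^2\geq h|E|+\int_{\Omega\setminus E}(h\varphi^2-2\varphi|\nabla\varphi|).
\end{equation*}
Combining the last two inequalities, we obtain
\begin{equation}\label{eq-Q}
\mathcal Q(\varphi)\leq-\int_{\Omega\setminus E}\Big((|\nabla\varphi|-\beta\varphi)^2+(\beta h-\lambda-\beta^2)\varphi^2\Big)\leq0,
\end{equation}
where the last step is Lemma~\ref{lem-ground}(2). This proves the Steklov inequality when $\xi_1(U_R)>0$, and the Robin inequality when $\lambda_1^\beta(U_R)<\lambda_*$.

The remaining cases are simple. Suppose $\lambda_1^\beta(U_R)=\lambda_*$. If $M$ is compact, constants give $\lambda_1^\beta(U)<0$. If not, $U$ contains arbitrarily large balls, and Cheng's comparison theorem for Dirichlet eigenvalues \cite{Che75} gives $\lambda_1^\beta(U)\leq\lambda_*$. If $\xi_1(U_R)=0$, then $\lambda_1^\beta(U)\leq\lambda_1^\beta(U_R)<0$ for every $\beta>0$, whence $\xi_1(U)=0$. So \eqref{eq-main} holds in all cases.

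Now assume one of the equalities in the theorem. For the corresponding ground pair the form $\mathcal Q$ is non-negative. Thus $\varphi$ minimizes $\mathcal Q$, and equality holds in \eqref{eq-outer} and \eqref{eq-Q}. By the strict inequalities of Lemma~\ref{lem-ground}, $|\Omega\setminus E|=0$ and
\begin{equation}\label{eq-rigid}
|\pt\Omega|=h_K(R)|\Omega|,\qquad|\Omega_t|=|\Omega|\,\frac{|B_{R+t}|}{|B_R|}\quad(0<t<D-R).
\end{equation}
Moreover $\Delta\varphi+\lambda\varphi=0$ in $U$. In a collar of $\pt\Omega$ the function $d$ is smooth, so \eqref{eq-f} and $f'<0$ give $\Delta d=H_K(R+d)$. Hence $\pt\Omega$ has constant mean curvature $H_K(R)$ with respect to the outer normal.

Let $\Omega^1,\dots,\Omega^\ell$ be the components of $\Omega$. By Kasue's theorem \cite[Theorem~A]{Kas83}, the inradius $r_i$ of $\Omega^i$ is at most $R$, with equality only if $\Omega^i$ is isometric to $B_R$. The Heintze--Karcher inequality \cite{HK78} gives
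\begin{equation*}
|\Omega^i|\leq|\pt\Omega^i|\int_0^{r_i}\frac{a(R-t)}{a(R)}\,dt\leq g(R)|\pt\Omega^i|.
\end{equation*}
By \eqref{eq-rigid} we must have $r_i=R$ for all $i$. So $\Omega^i=B(o_i,R)$ for some point $o_i$, and $|\Omega^i|=|B_R|$. Now \eqref{eq-rigid} says that the union of the balls $B(o_i,r)$ has volume $\ell|B_r|$ for all $r\in(R,D)$. By Bishop's inequality each of these balls has volume $|B_r|$, and they are pairwise disjoint. This forces $\ell=1$, and the equality case of Bishop's inequality shows that $M$ is isometric to $\MM_K$. The proof of Theorem~\ref{thm2} is complete.

\begin{proof}[Proof of Corollary~\ref{corr1}]
Define $R_0$ by $h_K(R_0)=|\pt\Omega|/|\Omega|\geq h(\Omega)$. Then $R_0\leq R$. By Lemma~\ref{lem-ground}(3), both bounds in \eqref{eq-main} persist with $R_0$ in place of $R$, and the stated equality cases force $R_0=R$. For $K=0$ we have $R=n/h(\Omega)$ and $\xi_1(U_R)=(n-2)/R$, which gives \eqref{eq-Buser}.
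\end{proof}

\begin{rem}\label{rem-cone}
Let $n\geq3$ and $0<\alpha<1$. Equip $\R^n$ with a rotationally symmetric metric whose warping function is concave, and affine with slope $\alpha$ near infinity. Then $\Ric\geq0$, and the exterior of a large centered ball $\Omega$ is a cone truncated at some distance $L$ from its vertex. Separation of variables gives
\begin{equation*}
\xi_1=\frac{n-2}L,\qquad\xi_2\geq\frac{\sqrt{n-1}}{\alpha L},\qquad\frac{|\pt\Omega|}{|\Omega|}=\frac{n+o(1)}L\quad(L\to\infty).
\end{equation*}
So \eqref{eq-Buser} is asymptotically sharp on each of these manifolds, while no inequality $\xi_2\leq C(n)|\pt\Omega|/|\Omega|$ holds on all of them.
\end{rem}

\section{Auxiliary and related results}\label{sec5}

\subsection{Proof of Proposition~\ref{prop-psi}}\label{sec5.1}

Continuity at $r=0$ follows from the expansions of $g$ and $\psi$. Put
\begin{equation*}
\Gamma=1-mg'+m^2Kg^2,\qquad\text{so that}\quad\Gamma(0)=g'(0)=\frac1n.
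\end{equation*}
Differentiate the first identity in \eqref{eq-model}, multiply by $mg$, and substitute $H_Kg=1-g'$. This gives
\begin{equation}\label{eq-g2}
m\,gg''=\Gamma+ng'^2-2g'.
\end{equation}
Inserting \eqref{eq-g2} in \eqref{eq-psi}, we find
\begin{equation}\label{eq-psi2}
\psi'=\frac{\sn^2}{mg^2}(\Gamma-g'^2),\qquad\alpha_1+\alpha_2=\frac{\sn^2}{mg^2g'}\,\Gamma.
\end{equation}
By \eqref{eq-g2} again,
\begin{equation}\label{eq-Gamma}
g\Gamma'=-mgg''+2g'(\Gamma-1+mg')=(2g'-1)\Gamma+(n-2)g'^2.
\end{equation}
Since $v'/v=1/g$, it follows that
\begin{equation*}
\Big(\frac{v\Gamma}{g^2}\Big)'=(n-2)\frac{v\,g'^2}{g^3}\geq0.
\end{equation*}
As $\Gamma>0$ near $0$, we get $\Gamma>0$ on $[0,D)$. So $\alpha_1+\alpha_2>0$.

Now let $K\leq0$. For $n=2$ a direct computation gives $\psi=\sn$, which has positive derivative. Let $n\geq3$. The function $\Gamma-g'^2$ is positive at $0$. At any zero of it, \eqref{eq-g2} and \eqref{eq-Gamma} give
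\begin{equation*}
g\,(\Gamma-g'^2)'=g'^2\Big(m-2+\frac4m(1-g')\Big)>0,
\end{equation*}
because $1-g'=H_Kg>0$. So there is no first zero, and $\psi'>0$ by \eqref{eq-psi2}. \qed

\subsection{The classical comparison theorems}\label{sec5.2}

We verify the statements of Remark~\ref{rem-classical}.

Let $E^j$ be a Cheeger set of $B(x,1/j)$. The Cheeger constants of these balls tend to infinity, so the corresponding radii $R_j$ tend to zero. Also
\begin{equation*}
B(x,t-1/j)\subset E^j_t\subset B(x,t+1/j).
\end{equation*}
Letting $j\to\infty$ in \eqref{eq-mono} shows that $|B(x,t)|/|B_t|$ is non-increasing. This is the Bishop--Gromov inequality.

Next put $\Theta=|M|/|\MM_K|$ if $K>0$, and $\Theta=\lim_{t\to\infty}|B(x,t)|/|B_t|$ if $K=0$. Assume $\Theta>0$. Let $\Omega$ be a bounded set of finite perimeter with $|\Omega|=\Theta|B_{R'}|$ for some $R'\in(0,D)$. Let $E$ be a Cheeger set of $\Omega$, and $h_K(R)=h(\Omega)$. Letting $t\to D-R$ in \eqref{eq-mono} gives $\Theta|B_R|\leq|E|\leq|\Omega|$, so $R\leq R'$. Consequently
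\begin{equation*}
P(\Omega)\geq h_K(R)|\Omega|\geq h_K(R')|\Omega|=\Theta|\pt B_{R'}|.
\end{equation*}
This is the L\'evy--Gromov inequality for $K>0$, and Brendle's inequality for $K=0$.

\subsection{Total mean curvature and capacity}\label{sec5.3}

For convex bodies in $\R^n$, the first inequality below is Minkowski's quadratic inequality, and the second can be found in \cite{Xio23,vdB23}. Here the Cheeger property takes the place of convexity. We write $\mathrm{Cap}(\overline\Omega)$ for the infimum of $\int_M|\nabla u|^2$ over compactly supported Lipschitz functions with $u\geq1$ on $\Omega$.
\begin{corr}
Let $\Omega\subset M$ be an obstacle with $h(\Omega)=|\pt\Omega|/|\Omega|=h_K(R)$, and let $H$ be the sum of the principal curvatures of $\pt\Omega$ with respect to the outer normal. Then
\begin{equation*}
\int_{\pt\Omega}H\leq H_K(R)|\pt\Omega|,\qquad\mathrm{Cap}(\overline\Omega)\leq\xi_1(U_R)|\pt\Omega|.
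\end{equation*}
For $K=0$ the right-hand sides are $(n-1)|\pt\Omega|^2/(n|\Omega|)$ and $(n-2)|\pt\Omega|^2/(n|\Omega|)$.
\end{corr}
\begin{proof}
We have $|\Omega_t|=|\Omega|+t|\pt\Omega|+\frac12t^2\int_{\pt\Omega}H+O(t^3)$. In the inequality $|\Omega_t|\leq|\Omega|v(R+t)/v(R)$ the terms of order zero and one agree, and those of order two give the first assertion. If $\xi_1(U_R)>0$, the second assertion is \eqref{eq-outer} with $\lambda=0$. Otherwise $M$ is compact or has at most quadratic volume growth, and the capacity vanishes.
\end{proof}

The proof of Theorem~\ref{thm2} does not depend on the linearity of the problem. We record one instance, for the $p$-harmonic Steklov eigenvalue, whose lower bounds were studied in \cite{NW26}.
\begin{corr}
Let $\Ric\geq0$ and $1<p<n$. For every obstacle $\Omega$,
\begin{equation*}
\inf_\varphi\frac{\int_U|\nabla\varphi|^p}{\int_{\pt U}|\varphi|^p}\leq\Big(\frac{n-p}{p-1}\cdot\frac{h(\Omega)}n\Big)^{p-1}.
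\end{equation*}
\end{corr}
\begin{proof}
Let $E$ be a Cheeger set of $\Omega$, $h=h(\Omega)$ and $R=n/h$. Put
\begin{equation*}
\gamma=\frac{n-p}{(p-1)R},\qquad\beta=\gamma^{p-1},\qquad\varphi=(1+d/R)^{-\gamma R}.
\end{equation*}
By \eqref{eq-area}, $\int_{M\setminus E}|\nabla\varphi|^p\leq\beta h|E|$. Applying \eqref{eq-Cheeger} to $\varphi^p$, we get
\begin{equation*}
\int_U|\nabla\varphi|^p-\beta\int_{\pt U}\varphi^p\leq-\int_{\Omega\setminus E}\big(|\nabla\varphi|^p-p\beta\varphi^{p-1}|\nabla\varphi|+\beta h\varphi^p\big).
\end{equation*}
By Young's inequality the last integrand is at least $\beta(h-(p-1)\gamma)\varphi^p\geq0$. Truncating $\varphi$ as in Section~\ref{sec4} finishes the proof.
\end{proof}

\end{document}
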